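# Quantum Hall fillings far from the centrifugal limit with multi-tone Rydberg dressing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotating Bose gas with a given short-range repulsion stays at a low filling factor only if the rotation frequency matches the trap frequency to a relative accuracy of order $1/N$. Burrello, Lesanovsky and Trombettoni estimated that an optimal Rydberg dressing relaxes this condition enough for about $10^3$ atoms. We prove that dressing with many tones removes it. For any nonzero rotation frequency below the trap frequency and any filling factor, an explicit sum of $O(\log N)$ repulsive soft-core potentials screens the trap. The exact ground state then has, to any prescribed accuracy, the density and the internal energy of the undressed homogeneous gas at that filling. All Landau levels are kept, and the tolerances on the trap and on the dressing do not depend on $N$. The Laughlin filling $1/2$ is included. The result concerns the effective pair Hamiltonian, without Rydberg decay.

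*Introduction.—* Rotating bosons are expected to form quantum Hall (QH) liquids when the number $\nu$ of atoms per vortex falls below about six [1]. The obstacle is the residual confinement in the rotating frame. If $\gamma=\Omega_{\rm rot}/\Omega_{\rm tr}$ and $g'$ is the integrated repulsion, a cloud at filling $\nu$ holds at most about $\nu^2g'/(\gamma^{-2}-1)$ atoms, up to a numerical factor.

Burrello, Lesanovsky and Trombettoni [2] proposed to increase $g'$ by Rydberg dressing. Using a Gross–Pitaevskii ansatz and the Lindemann criterion, they found an optimal $g'$, beyond which the dressing harms the QH phase. Their estimate for $\nu=2$ is $N\lesssim2000$ at $\gamma=0.99$.

Other routes also work near the centrifugal limit. These include the rigorous derivations of Laughlin correlations in harmonic and quartic traps [3], hard-wall confinement [4], and the recent mean-field proposal of self-bound molecular clouds at $\gamma=1$ [5]. The recent proofs of a Laughlin gap [6] treat pseudopotential models without a trap. The closest rigorous work with long-range forces is that of Olgiati and Rougerie [7], who assume from the outset that the state lies in the Laughlin space.

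Here we show that the restriction on $N(1-\gamma)$ disappears when several dressing potentials are added together. Low filling, occupation of the lowest Landau level (LLL) and Laughlin-type suppression of close pairs are all derived for the many-body ground state, at fixed $\gamma$ and arbitrarily large $N$. To our knowledge, no earlier result achieves this with tolerances independent of $N$.

## The main idea

For particles with a logarithmic repulsion, a harmonic trap acts as a uniform neutralizing background. The density is then flat and independent of $N$, as in Laughlin's plasma analogy [8]. Screening of a trap by long-range forces is also familiar from quantum dots [9].

We smooth the logarithm over a distance $b$ much larger than the magnetic length. It still fixes the density, but it exerts almost no force between neighbors, so the local correlations are left to the short-range interaction. This separation of scales goes back to Kac, Lebowitz and Penrose, and Lieb [10].

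Two further facts are needed, and they are the contribution of this paper. First, the smoothed logarithm is a superposition of Rydberg soft cores with *positive* weights. Second, the screening survives a fixed relative error in every one of these soft cores. Such errors shift the energy by order $N^2$, whereas QH correlations are decided at order $N$. The cloud absorbs them through a small change of its density.

## The physical system

We set $\hbar=m=2\Omega_{\rm rot}=1$, so the magnetic length and the cyclotron energy equal one. In the rotating frame, $N$ planar bosons have the Hamiltonian
$$
H=H_0+\sum_iU(x_i)+\sum_{i<j}W(x_i-x_j),\qquad H_0=K+I, \tag{1}
$$
$$
K=\tfrac12\sum_i\big[(-i\nabla_i+A(x_i))^2-1\big],\qquad I=\sum_{i<j}w(x_i-x_j).
$$
The vector potential $A$ has unit field. The operator $K$ is the sum of the Landau level indices, so it bounds the number of atoms outside the LLL. The bare interaction $w\ge0$ is bounded and radial, vanishes beyond $r_0$, and is bounded away from zero near the origin. We write $g=\int w$.

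Given a target filling $\nu$, define
$$
n=\frac{\nu}{2\pi},\qquad R=\sqrt{\frac{2N}{\nu}},\qquad \lambda=\frac{\gamma^{-2}-1}{2\nu},\qquad \sigma=n\,\mathbf 1_{B_R},
$$
where $B_R$ is the centered disc of radius $R$. The residual trap is $U=\lambda(\nu r^2/4+U_1)$. The term $U_1\in C^2$ describes imperfections that are static in the rotating frame, with $U_1(0)=0$ and $\nabla U_1(0)=0$.

We call one soft-core potential of Ref. [2] a *tone*, and take
$$
W(r)=\sum_ju_j\,v(r/a_j),\qquad v(y)=\frac1{1+y^6},\qquad u_j>0 . \tag{2}
$$
This is the time-averaged interaction when pulses with different detunings or Rydberg levels alternate quickly. Stroboscopic dressing has been demonstrated, and other ways of shaping the potential have been proposed [11].

Our tones depend on a length $b$ and a small step $h$:
$$
a_j=b\,\mathrm e^{jh},\qquad u_j=\frac{3\lambda h}{\pi}\,\alpha(\mathrm e^{2jh}),\qquad 
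\alpha(s)=\int_0^s \mathrm e^{-t/2}\sin\frac{\sqrt3\,t}{2}\,\frac{dt}{t}>0 . \tag{3}
$$
We keep the integers $j$ with $hb\le a_j\le R/h^2$. Their number is
$$
J\le 1+h^{-1}\log\frac{R}{bh^3}=O(\log N). \tag{4}
$$
The system is called *$(b,h)$-admissible* if $|\nabla^2U_1|\le h$ and every radius and height agrees with Eq. (3) up to a relative error $h$.

## Density and energy of the dressed gas

Let $e_\nu$ be the ground-state energy per atom of $H_0$ in the thermodynamic limit at filling $\nu$ (App. B). It describes the homogeneous gas with neither trap nor dressing. Let $\mu=\sum_i\delta_{x_i}$ be the density and $G(x)=\mathrm e^{-r^2/b^2}/\pi b^2$.

**Theorem.** *Fix $w$, $0<\gamma<1$, $\nu>0$ and $0<\varepsilon\le1$. For every sufficiently large $b$ there are $h_0>0$ and $N_0$ such that, for all $h\le h_0$ and $N\ge N_0$, every ground state of every $(b,h)$-admissible system satisfies*
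$$
\big\langle\|G*\mu-\sigma\|_2^2\big\rangle\le\varepsilon N,\qquad 
\Big|\frac{\langle H_0\rangle}{N}-e_\nu\Big|\le\varepsilon . \tag{5}
$$
*The same holds for every pure or mixed state whose energy exceeds the ground-state energy by at most $\varepsilon N/2$.*

The proof is in App. C. Since $\|\sigma\|_2^2=nN$, the first bound says that the filling, resolved on the fixed length $b$, is close to $\nu$ throughout almost all of the cloud. The second says that the state nearly minimizes the energy of the undressed gas at that filling.

The trade-off behind the optimum of Ref. [2] is therefore absent. The integral of $W$ grows like $N$, while the internal energy per atom stays within $\varepsilon$ of its undressed value.

## The Laughlin filling factor

In App. B we prove that
$$
e_\nu\le\frac{\mathrm e^2}{256\pi}\int w\,r^4\,d^2x\le0.0092\,g\,r_0^4\qquad(\nu\le\tfrac12). \tag{6}
$$
The right-hand side vanishes in the contact limit $r_0\to0$. At $\nu=1/2$, define the short-distance pair correlation $g_2=\langle I\rangle/(Nng/2)$, which equals one for uncorrelated atoms. Since $K$ and $I$ are nonnegative, Eqs. (5) and (6) give
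$$
\frac{\langle K\rangle}{N}\le0.0092\,g\,r_0^4+\varepsilon,\qquad g_2\le0.24\,r_0^4+\frac{8\pi\varepsilon}{g}. \tag{7}
$$
Up to these errors, the atoms lie in the LLL, never meet, and have filling $1/2$. This is the largest filling compatible with the first two properties [12], and together the three characterize the Laughlin liquid. They hold at any fixed $\gamma$.

The theorem does not give values for $b$, $h_0$ and $N_0$. An explicit bound is available for the ideal potential $W=-\lambda\log r$, with $U_1=0$ and $\nu=1/2$. In the variables $y=x/2$,
$$
H=H_0+\lambda H_C+\text{const},\qquad H_C=\tfrac12\sum_i|y_i|^2-\sum_{i<j}\log|y_i-y_j| ,
$$
and the Laughlin state has $|\Psi_L|^2\propto \mathrm e^{-4H_C}$.

Put $E_N=\frac38N^2-\frac14N^2\log N$. Onsager's smearing argument gives $H_C\ge E_N-\frac38N$ [13]. The mean of $H_C$ under the weight $\mathrm e^{-2H_C}$ is $E_N-\frac14\gamma_EN+o(N)$, where $\gamma_E$ is Euler's constant [14]. The mean energy decreases with the inverse temperature, so its value in $\Psi_L$ is no larger. Using $\Psi_L$ as a trial state, with the interaction bound of App. B, we obtain
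$$
\limsup_{N\to\infty}\frac{\langle H_0\rangle}{N}\le\Big(\frac38-\frac{\gamma_E}{4}\Big)(\gamma^{-2}-1)+0.0092\,g\,r_0^4 . \tag{8}
$$
Take the value $\gamma=0.99$ of Ref. [2] and a negligible $r_0$. As $N\to\infty$, fewer than $0.5\%$ of the atoms leave the LLL, and $g_2\le0.12/g$, with $g$ in units of $\hbar^2/m$.

## The optimal number of tones

Two converse bounds are proved in App. D. First, for $U_1=0$ and any integrable $W\ge0$, the mean square radius in the ground state obeys
$$
\langle r^2\rangle\le2+4\sqrt{\frac{Ng'}{\pi(\gamma^{-2}-1)}},\qquad g'=\int(w+W). \tag{9}
$$
A cloud with filling at most $\nu$ has $\langle r^2\rangle\ge N/\nu$. At fixed $\gamma$, the strength $g'$ must therefore grow linearly with $N$.

Second, a soft core has negative Fourier components, which favor clustering. It is natural to require $\hat W\ge-g_0$, with $g_0$ independent of $N$. Every $J$-tone potential in this class satisfies
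$$
\int W\le C^Jg_0 \tag{10}
$$
for an absolute constant $C$. A single tone thus has a bounded useful strength, in qualitative agreement with Ref. [2], and Eqs. (9) and (10) force $J\gtrsim\log N$. Our potentials belong to this class, so the order of Eq. (4) is optimal within it.

## Conclusions

With $O(\log N)$ tones, the filling factor of a rotating gas can be chosen independently of its rotation frequency and atom number. This covers the whole QH range, including $\nu=1/2$, and no relative tolerance shrinks with $N$.

The errors are controlled per atom. We do not prove a spectral gap or a finite overlap with $\Psi_L$, and we do not determine the phase of the homogeneous gas at $\nu>1/2$.

The theorem also assumes the pair Hamiltonian (1). The largest radius grows like $\sqrt N$, and the pair description needs much less than one Rydberg excitation per blockade disc [15]. For a given atomic level, this condition and spontaneous decay will limit $N$. We therefore make no claim about the atom number attainable with present Rydberg levels.

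## Appendix A: The logarithm as a sum of soft cores

Define
$$
W_b(r)=-\tfrac12\,{\rm Ein}(r^2/b^2),\qquad {\rm Ein}(z)=\int_0^z(1-\mathrm e^{-t})\frac{dt}{t}.
$$
Then $-\Delta W_b=2\pi G$, so $W_b=-\log*\,G+\text{const}$.

The function $f(y)={\rm Ein}(y^{1/3})$ is analytic off the negative axis. It is $O(|y|^{1/3})$ at zero and $O(\log|y|)$ at infinity. On the cut, ${\rm Im}f(-s^3+i0)={\rm Im}\,{\rm Ein}(s\mathrm e^{i\pi/3})=\alpha(s)$. Cauchy's formula for $f(y)/y$ gives
$$
f(y)=\frac3\pi\int_0^\infty\alpha(s)\frac{y}{y+s^3}\frac{ds}s,
$$
which is equivalent to
$$
W_b(r)=\frac3\pi\int_0^\infty\alpha(a^2/b^2)\,[v(r/a)-1]\,\frac{da}{a}. \tag{A1}
$$
The weight $\alpha$ is positive because the half-waves of its integrand alternate in sign and decrease in size. Also $\alpha(\infty)=\pi/3$ and $\alpha(s)+s|\alpha'(s)|\le C\min(1,s)$.

We claim that, for small $h$ and $R\ge b$, every admissible potential splits into radial terms as
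$$
W=\lambda(W_b+W_1+W_2+W_3)+\text{const}, \tag{A2}
$$
where, with an absolute constant $C$:

- $|\nabla^kW_1|\le Ch(b+r)^{-k}$ for $k=1,2,3$;
- $|W_2|\le Ch$, and $W_2=0$ for $r\ge2b$;
- $W_3\ge0$, and $W_3=0$ for $r\le R/h$.

To see this, restore the nominal tones with $a_j>R/h^2$, and let $S=\lambda^{-1}\sum u_j[v(r/a_j)-1]$ over all retained and restored tones. This is a Riemann sum for (A1) with step $h$ in $\log a$.

For $k\ge1$, the function $(r\partial_r)^kv(r/a)$ and its derivative in $\log a$ are integrable in $\log a$, uniformly in $r$. Discretization and the allowed errors therefore cost $O(h)$. The omitted tones below $hb$ have total weight $O(h^2)$. Hence $|(r\partial_r)^k(S-W_b)|\le Ch$ for $k=1,2,3$. The same bound holds for $k=0$ when $r\le2b$, because $\alpha(s)\le Cs$.

Now $W/\lambda=S+t+\text{const}$, where $t=\lambda^{-1}\sum_{\rm restored}u_j[1-v(r/a_j)]\ge0$. For $r\le2R/h$ and $0\le k\le3$ we have $|(r\partial_r)^kt|\le Ch^6$. Let $0\le\phi\le1$ be smooth, equal to one on $[0,1]$ and to zero beyond $2$. The claim follows on setting
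$$
d=S-W_b+\phi(hr/R)\,t,\qquad W_2=\phi(r/b)\,d,\qquad W_1=d-W_2,\qquad W_3=[1-\phi(hr/R)]\,t .
$$

## Appendix B: The homogeneous gas

Let $E_L(M)$ be the lowest energy of $H_0$ for $M$ bosons in a square of side $L-r_0$ with Dirichlet conditions. Such squares, centered in adjacent cells of side $L$, do not interact.

The standard subadditivity argument [16] applies, with magnetic translations in place of ordinary ones. It shows that $E_L(M)/L^2\to\epsilon(n)=ne_\nu$ when $L\to\infty$ and $M/L^2\to n$. The function $\epsilon$ is finite and convex, and $E_L(M)\ge L^2\epsilon(M/L^2)$. By Jensen's inequality, the last bound extends to mixed states, with $M$ the mean atom number.

**A lower bound.** Suppose a sequence of $N$-boson states has on average $o(N)$ atoms outside $B_{(1+\tau)R}$, for every $\tau>0$. Then
$$
\liminf\,\langle H_0\rangle/N\ge e_\nu . \tag{B1}
$$
To prove this, take a partition $\theta_{\rm in}^2+\theta_{\rm out}^2=1$, with $\theta_{\rm in}=1$ on $B_{(1+\tau)R}$ and $\theta_{\rm in}=0$ outside $B'=B_{(1+2\tau)R}$. Fock-space localization [17] gives a state in $B'$ with $N-o(N)$ atoms on average. By the IMS formula and $K,w\ge0$, its energy is at most $\langle H_0\rangle+CN/(\tau R)^2$.

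Place $B'$ in a square of side $8R$. Fill the rest, apart from boundary layers, with cells of side $L$ holding $M=nL^2$ atoms each. The mean density of the square is $n+O(\tau)+o(1)$, so
$$
\langle H_0\rangle+(64R^2-|B'|)\frac{E_L(M)}{L^2}+o(N)\ge64R^2\,\epsilon\big(n+O(\tau)+o(1)\big).
$$
Letting $N\to\infty$, then $L\to\infty$, then $\tau\to0$ proves (B1).

**Proof of Eq. (6).** Let $\Psi_L\propto\prod_{i<j}(z_i-z_j)^2\,\mathrm e^{-\sum|z_i|^2/4}$. The LLL field operator is $\psi(x)=(2\pi)^{-1/2}a_x$, where $a_x$ annihilates a normalized orbital. Since $a_x^2\,\psi(y)\Psi_L=0$, this orbital is at most singly occupied in $\psi(y)\Psi_L$. The pair density therefore obeys $\rho_2(x,y)\le\rho_1(y)/2\pi$, and
$$
P(z)=\int\rho_2(X+z/2,X-z/2)\,d^2X\le N/2\pi .
$$
Moreover $P(z)=\|f(z)\|^2\mathrm e^{-|z|^2/4}$, where $f$ is a Hilbert-space-valued polynomial divisible by $z^2$. The maximum principle for $f/z^2$ on $|z|^2\le8$ gives
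$$
P(z)\le\frac N{2\pi}\,\frac{\mathrm e^2}{64}\,|z|^4 .
$$
For $|z|^2>8$ this already follows from $P\le N/2\pi$. Thus $K\Psi_L=0$, and $\langle I\rangle=\frac12\int wP$ is at most $N$ times the bound in Eq. (6).

The state $\Psi_L$ uses only orbitals of angular momentum at most $2N-2$. It therefore has $o(N)$ atoms beyond radius $(1+\tau)\sqrt{4N}$, and (B1) applies for every $\nu\le1/2$. This proves Eq. (6).

## Appendix C: Proof of the theorem

Fix a cell size $L$ with $M=nL^2$ an integer, and fix $b\ge L$. Constants $c,C$ depend only on $\gamma,\nu,w$. Constants $C'$ may also depend on $b$ and $L$. The symbol $o(\cdot)$ refers to an arbitrary sequence of admissible systems with $N\to\infty$ and $h\to0$, *with no relation between the two rates*. Proving Eq. (5) eventually along every such sequence yields $h_0$ and $N_0$.

Let $\chi$ be the Gaussian with $\chi*\chi=G$. For a neutral charge $f$, let $\mathcal D(f)=-\iint\log|x-y|\,f(x)f(y)\ge0$. Convolution with $\chi$ does not increase $\mathcal D$, and
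$$
\mathcal D({\rm div}P)\le2\pi\|P\|_2^2,\qquad\Big|\int\varphi f\Big|^2\le\frac{1}{2\pi}\|\nabla\varphi\|_2^2\,\mathcal D(f). \tag{C1}
$$

Tile the plane with cells $\mathsf c$ of side $L$. For a signed measure $f$, put $\|f\|_*^2=\sum_{\mathsf c}|f|(\mathsf c)^2$, and let $p=(1+r)^{-3}$. Young's inequality on the lattice shows that $\|\chi*|f|\|_2$ and $\|p*|f|\|_2$ are comparable to $\|f\|_*$, and that $\iint p\,d|f|\,d|f|\le C'\|f\|_*^2$. Dividing each cell into small squares within which $w\ge c$ gives
$$
\|\mu\|_*^2\le C'(N+I). \tag{C2}
$$

### 1. The error kernel

For compactly supported $f$ we claim
$$
\|\nabla^2W_1*f\|_2\le C'h\|f\|_*,\qquad\Big|\iint\Delta W_1\,ff\Big|\le C'h\|f\|_*^2, \tag{C3}
$$
and, if $f$ is neutral,
$$
\Big|\iint W_1\,ff\Big|\le C'h\big[\mathcal D(\chi*f)+\|f\|_*^2\big]. \tag{C4}
$$

First, $|\widehat{\nabla^2W_1}(k)|\le Ch$, by the usual Calderón–Zygmund argument. Split the Fourier integral smoothly at $r=1/|k|$. In the inner part, move one derivative off $W_1$, which gives $Ch|k|\int_{r<2/|k|}r^{-1}d^2x\le Ch$. In the outer part, integrate the exponential by parts, which gives $Ch|k|^{-1}\int_{r>1/|k|}r^{-3}d^2x\le Ch$.

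Next, let $T$ be any kernel with $|\hat T|\le C'h$ and $|\nabla T|\le C'hp$. Then $|T-G*T|\le C'hp$, while $G*T$ is controlled by Plancherel's theorem. Hence $\|T*f\|_2\le C'h\|f\|_*$ and $|\iint Tff|\le C'h\|f\|_*^2$. Taking $T=\nabla^2W_1$ proves (C3).

The kernel $T=W_1-G*W_1$ also qualifies. Its transform is bounded because $(1-\hat G)/k^2$ is bounded. Its gradient is bounded by a second-order Taylor expansion, since $G$ is even.

For the remaining kernel $G*W_1$, write $\chi*f={\rm div}P$ with $P$ a gradient, so that $2\pi\|P\|_2^2=\mathcal D(\chi*f)$. Its contribution is $-\langle P,\nabla^2W_1*P\rangle$, whose modulus is at most $Ch\,\mathcal D(\chi*f)$. This proves (C4).

### 2. The classical equilibrium

For positive measures $\rho$ of mass $N$, define
$$
\mathcal E(\rho)=\int(\nu r^2/4+U_1)\,d\rho+\tfrac12\iint(W_b+W_1)\,d\rho\,d\rho .
$$
The self-interaction terms of $\mu$ are constant, so (A2) gives
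$$
H=H_0+\lambda\mathcal E(\mu)+\lambda\sum_{i<j}(W_2+W_3)(x_i-x_j)+\text{const}. \tag{C5}
$$
When $U_1=W_1=0$, completing the square shows that $\mathcal E$ equals, up to a constant,
$$
F(\rho)=\tfrac12\mathcal D(\chi*\rho-\sigma)+\int\zeta\;\chi*\rho .
$$
Here $\zeta=\nu r^2/4-\log*\,\sigma-\text{const}$. It vanishes on $B_R$ and equals $N[(r^2/R^2-1)/2-\log(r/R)]\ge0$ outside. Its Hessian is bounded by $C$.

The functional $\mathcal E$ has a minimizer $\rho_*$, by tightness and lower semicontinuity. Its total potential
$$
\Phi=\nu r^2/4+U_1+(W_b+W_1)*\rho_*-\text{const}
$$
is nonnegative and vanishes on ${\rm supp}\,\rho_*$. Consequently
$$
\mathcal E(\mu)-\mathcal E(\rho_*)=\int\Phi\,d\mu+\tfrac12\mathcal D\big(\chi*(\mu-\rho_*)\big)+\tfrac12\iint W_1\,(\mu-\rho_*)(\mu-\rho_*). \tag{C6}
$$
We need three properties of $\rho_*$.

*Shape.* Choose the additive constants so that $W_b=-\log[(b+r)/R]+O(1)$ and $W_1(R)=0$. Write $\mathcal E=\frac12\iint\mathcal Q\,d\rho\,d\rho$ with a symmetric kernel $\mathcal Q$ that includes the trap, and put
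$$
\omega(x,y)=1+\Big|\log\frac{b+|x-y|}{R}\Big|+\frac{|x|^2+|y|^2}{R^2}.
$$
The terms $U_1$ and $W_1$ contribute at most $Ch\omega$ to $|\mathcal Q|$, and $c\omega-C\le\mathcal Q\le C\omega$.

From $\mathcal E(\rho_*)\le\mathcal E(\sigma)\le CN^2$ we get $\iint\omega\,d\rho_*d\rho_*\le CN^2$. Since $b/R\to0$, it follows that
$$
F(\rho_*)\le F(\sigma)+ChN^2=o(N^2). \tag{C7}
$$
On the support, $\int\mathcal Q(x,y)\,d\rho_*(y)=2\mathcal E(\rho_*)/N\le CN$. Hence ${\rm supp}\,\rho_*\subset B_{CR}$.

*Local density.* Every point of the support minimizes $\Phi$, so $\Delta\Phi\ge0$ there. This second-order condition is also used in Ref. [18]. Integrating it against $\rho_*$ and using (C3) gives
$$
2\pi\|\chi*\rho_*\|_2^2\le(\nu+Ch)N+C'h\|\chi*\rho_*\|_2^2 .
$$
Thus $\|\chi*\rho_*\|_2^2\le nN+o(N)$.

By (C7) and (C1), with test functions varying on the scale $R$, the density $\chi*\rho_*$ has mass $N-o(N)$ in $B_R$. So $\int\sigma\,\chi*\rho_*=nN-o(N)$. Expanding the square, we find
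$$
\|\chi*\rho_*-\sigma\|_2^2=o(N),\qquad\|\chi*\rho_*-\sigma\|_1=o(N). \tag{C8}
$$
The second bound follows from the first by Cauchy–Schwarz on $B_R$, because both densities have mass $N$.

*Flatness of the potential.* Differentiating $\Phi$ twice gives
$$
\nabla^2\Phi=\chi*\big[\nabla^2\zeta-\nabla^2\log*(\chi*\rho_*-\sigma)+\nabla^2W_1*\rho_*\big]+(\nabla^2W_1-\chi*\nabla^2W_1)*\rho_*+\nabla^2U_1 .
$$
Convolution with $\nabla^2\log$ is bounded on $L^2$. By (C3) and (C8), we therefore have $|\nabla^2\Phi|\le C'\Theta$, where
$$
\Theta=h+p*(\mathbf 1_{r>R}+q),\qquad q\ge0,\qquad\|q\|_2^2=o(N).
$$
This function obeys $\Theta(y+z)\le(1+|z|)^3\Theta(y)$, and so $\Theta\le C'\chi*\Theta$. Equation (C8) and $\int_{B_R}p*\mathbf 1_{r>R}=O(R\log R)$ then give $\int\Theta\,d\rho_*=o(N)$. Since $\Phi$ and $\nabla\Phi$ vanish on the support, Taylor's formula gives
$$
\Phi(y+z)\le C'(1+|z|)^5\,\Theta(y)\qquad(y\in{\rm supp}\,\rho_*). \tag{C9}
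$$

### 3. A trial state

Let $\tilde\chi$ be $\chi$ cut off at radius $R$ and renormalized, and put $\tilde\rho=\tilde\chi*\rho_*$. This density is supported in $B_{CR}$ and satisfies (C8) in place of $\chi*\rho_*$.

Cover its support by a square of at most $CN/M$ cells. Order them along a path through adjacent cells. Let $m_{\mathsf c}=\tilde\rho(\mathsf c)$, and let $S_{\mathsf c}$ be the partial sums of these masses. With $\theta$ uniform in $[0,1)$, put
$$
M_{\mathsf c}=\lfloor S_{\mathsf c}+\theta\rfloor-\lfloor S_{\mathsf c-1}+\theta\rfloor
$$
atoms in cell $\mathsf c$. These integers sum to $N$. Each has mean $m_{\mathsf c}$ and differs from it by less than one.

Call a cell *good* if it lies in $B_R$ and $M_{\mathsf c}=M$. For $\mathsf c\subset B_R$,
$$
\mathbb E\big[M_{\mathsf c}^2\,\mathbf 1_{M_{\mathsf c}\ne M}\big]\le C'\big(|m_{\mathsf c}-M|+|m_{\mathsf c}-M|^2\big).
$$
For the other cells, $\mathbb EM_{\mathsf c}^2\le m_{\mathsf c}^2+m_{\mathsf c}$. Only $O(R)$ cells meet the edge of $B_R$, so (C8) implies
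$$
\mathbb E\sum_{\rm bad}M_{\mathsf c}^2=o(N). \tag{C10}
$$

Given $\theta$, fill the cells independently. In a good cell, use an equal mixture of a minimizer of $E_L(M)$ and its magnetic rotation by $\pi$. Its mean dipole moment about the cell center vanishes. In a bad cell, put all atoms in one fixed smooth Dirichlet orbital, at a cost of at most $C'M_{\mathsf c}^2$. The resulting mixed state has
$$
\langle H_0\rangle\le N\,E_L(M)/M+o(N),\qquad\big\langle\|\mu\|_*^2\big\rangle\le C'N .
$$
The $W_2$ term is therefore $o(N)$. The $W_3$ term vanishes, since all distances are below $CR\le R/h$. By (C9),
$$
\Big\langle\int\Phi\,d\mu\Big\rangle\le\sum_{\mathsf c}m_{\mathsf c}\sup_{\mathsf c}\Phi\le C'\int\Theta\,d\rho_*=o(N).
$$

It remains to bound $\mathcal D(\chi*(\mu-\rho_*))$. Let $\bar\mu$ and $\bar\rho$ be the cell averages of $\mu$ and $\tilde\rho$. We split $\mu-\rho_*$ into four neutral pieces.

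*(a) The piece $\tilde\rho-\rho_*$.* Its contribution is at most $C'\int\min(1,k^2)\,|\widehat{\chi*\rho_*}|^2d^2k$. With $\sigma$ in place of $\chi*\rho_*$, this integral is $O(R)$. By (C8), the contribution is $o(N)$.

*(b) The piece $\bar\rho-\tilde\rho$.* The Poincaré inequality in each cell bounds its contribution by $CL^2\|\tilde\rho-\bar\rho\|_2^2$. This is $o(N)$, again by (C8).

*(c) The piece $\bar\mu-\bar\rho$.* It equals $\sum_{\mathsf c}t_{\mathsf c}(\mathbf 1_{\mathsf c}-\mathbf 1_{\mathsf c+1})/L^2$, where $t_{\mathsf c}=\lfloor S_{\mathsf c}+\theta\rfloor-S_{\mathsf c}$ has modulus below one. Each term is the divergence of a field of size at most $1/L$ supported on two cells. By (C1), the contribution is at most $CN/M$.

*(d) The piece $\mu-\bar\mu$.* In a bad cell, it is the divergence of a vector measure of total variation at most $2LM_{\mathsf c}$. These cells contribute $o(N)$ by (C10).

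In a good cell, Taylor expansion about the center $y_{\mathsf c}$ writes it as
$$
-{\rm div}(d_{\mathsf c}\,\delta_{y_{\mathsf c}})+\sum_{k,l}\partial_k\partial_lQ_{\mathsf c}^{kl}.
$$
Here $|d_{\mathsf c}|\le ML$, and $Q_{\mathsf c}$ is supported in the cell with total variation at most $CML^2$. Given $\theta$, the dipoles are independent and centered. Their cross terms average to zero, so they contribute at most $C(N/M)(ML)^2/b^2$. Since $b\ge L$, the sum $Q=\sum Q_{\mathsf c}$ contributes at most
$$
C\,\big\||\nabla\chi|*|Q|\big\|_\infty\,\big\||\nabla\chi|*|Q|\big\|_1\le C\,\frac Mb\,\frac{NL^2}{b}.
$$

The last term of (C6) is now $o(N)$, by (C4). Measured from $\lambda\mathcal E(\rho_*)$ plus the constant in (C5), the ground-state energy is thus at most
$$
N\Big[\frac{E_L(M)}M+\frac CM+\frac{CML^2}{b^2}+o(1)\Big]. \tag{C11}
$$
Choosing first $L$ and then $b$ large makes the bracket at most $e_\nu+\varepsilon/4+o(1)$.

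### 4. The lower bound

For every configuration, (C2), (C4), (C6) and $\Phi,W_3\ge0$ give, for small $h$,
$$
\mathcal E(\mu)-\mathcal E(\rho_*)+\sum_{i<j}(W_2+W_3)\ge\tfrac14\mathcal D\big(\chi*(\mu-\rho_*)\big)-C'h(N+I).
$$
By (C11), any state within $\varepsilon N/2$ of the ground-state energy therefore obeys
$$
(1-C'h)\langle H_0\rangle+\frac\lambda4\big\langle\mathcal D(\chi*(\mu-\rho_*))\big\rangle\le N\big[e_\nu+\tfrac34\varepsilon+o(1)\big]. \tag{C12}
$$
This proves the upper bound on $\langle H_0\rangle$ in Eq. (5).

It also bounds the Coulomb term by $CN$, with $C$ independent of $b$. Since $k^2\hat\chi(k)^2\le C/b^2$, we get $\langle\|G*(\mu-\rho_*)\|_2^2\rangle\le CN/b^2$. By (C8), $\|G*\rho_*-\sigma\|_2^2=o(N)$. The density bound in Eq. (5) follows for large $b$.

Finally, (C7) and (C12) give $\langle\mathcal D(\chi*\mu-\sigma)\rangle=o(N^2)$. By (C1), there are on average $o(N)$ atoms outside $B_{(1+\tau)R}$, for each $\tau>0$. Equation (B1) then gives $\langle H_0\rangle\ge N[e_\nu-o(1)]$, which completes the proof. ∎

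## Appendix D: Lower bounds on the dressing

**Proof of Eq. (9).** Write the trap as $\kappa r^2/2$, with $\kappa=(\gamma^{-2}-1)/4$. As a trial state, take the uniform mixture of all $N$-boson states in the first $m_0$ LLL orbitals, and let $\Pi$ be the projector on these orbitals.

Its mean square radius is $m_0+1$. Its pair density is at most $2(N/m_0)^2\,\Pi(x,x)\Pi(y,y)$, and $\Pi(x,x)\le1/2\pi$. Its interaction energy is therefore at most $N^2g'/2\pi m_0$. All terms of $H$ are nonnegative, so the ground state has
$$
\langle r^2\rangle\le m_0+1+\frac{Ng'}{\pi\kappa m_0}.
$$
The choice $m_0=\lceil\sqrt{Ng'/\pi\kappa}\,\rceil$ gives Eq. (9).

**Proof of Eq. (10).** Order the radii increasingly, label the tones $1,\dots,J$, and set $g_j=u_ja_j^2$. Integrating $\hat W\ge-g_0$ against $\tau^6k^4\mathrm e^{-\tau^2k^2/4}$ gives
$$
\sum_ig_i\,\xi(a_i/\tau)\ge-Cg_0,\qquad\xi(a)=\frac1{\pi a^2}\int v(r/a)\,\Delta^2\mathrm e^{-r^2}d^2x .
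$$
The function $\xi$ is bounded. Expanding $v$ gives $\xi(a)=-576\,a^{-8}+O(a^{-14})$, so $\xi<0$ on some interval $[a_*,\infty)$.

With $\tau=a_j/a_*$, all terms with $i\ge j$ are negative. Hence $g_j\le C(g_0+\sum_{1\le i<j}g_i)$, and induction gives Eq. (10).

**Admissible potentials satisfy $\hat W\ge-g_0$.** Let $a_{\max}$ be the largest radius. For $k\le c/a_{\max}$, every tone has a positive Fourier transform. For larger $k$, the Riemann-sum estimate of App. A gives
$$
\frac{k^2\hat W(k)}{\lambda}=\int_0^{ka_{\max}}s\,\hat v(s)\,ds+O(h)+O(b^2k^2).
$$
The integral equals $2\pi[1-\hat\beta(ka_{\max})]$, where $\beta=\Delta\log(1+r^6)/12\pi$ is a probability density. It is bounded below by a positive constant for $ka_{\max}\ge c$. So $\hat W>0$ whenever $h$ and $bk$ are small. For the remaining $k$, we have $|\hat W|\le C\lambda/k^2\le C\lambda b^2$, independently of $N$.

## References

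[1] N. R. Cooper, N. K. Wilkin and J. M. F. Gunn, Phys. Rev. Lett. **87**, 120405 (2001); N. R. Cooper, Adv. Phys. **57**, 539 (2008).

[2] M. Burrello, I. Lesanovsky and A. Trombettoni, *Reaching the quantum Hall regime with rotating Rydberg-dressed atoms*, arXiv:2002.05448.

[3] M. Lewin and R. Seiringer, arXiv:0906.0741; N. Rougerie, S. Serfaty and J. Yngvason, arXiv:1301.1043.

[4] E. Macaluso and I. Carusotto, Phys. Rev. A **96**, 043607 (2017).

[5] Q. Gu, arXiv:2612.27062.

[6] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026); M. G. Scheer and E. Khalaf, arXiv:2610.18854.

[7] A. Olgiati and N. Rougerie, arXiv:1906.05564.

[8] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).

[9] E. H. Lieb, J. P. Solovej and J. Yngvason, Phys. Rev. B **51**, 10646 (1995).

[10] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966); E. H. Lieb, J. Math. Phys. **7**, 1016 (1966).

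[11] P. Weckesser *et al.*, arXiv:2405.20128; M. Khazali, arXiv:2007.01039.

[12] E. H. Lieb, N. Rougerie and J. Yngvason, Commun. Math. Phys. **365**, 431 (2019).

[13] R. R. Sari and D. Merlini, J. Stat. Phys. **14**, 91 (1976).

[14] B. Jancovici, Phys. Rev. Lett. **46**, 386 (1981); Sh. Shakirov, Phys. Lett. A **375**, 984 (2011).

[15] J. Honer, H. Weimer, T. Pfau and H. P. Büchler, Phys. Rev. Lett. **105**, 160404 (2010); J. B. Balewski *et al.*, arXiv:1312.6346.

[16] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969), Ch. 3.

[17] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[18] D. Balagué, J. A. Carrillo, T. Laurent and G. Raoul, Arch. Ration. Mech. Anal. **209**, 1055 (2013).
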